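\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
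\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Degenerate principal series of $G_{2(2)}$]{The subrepresentations of the degenerate principal series of $G_{2(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider all representations of the split real group $G_{2(2)}$ that are induced from a finite-dimensional irreducible representation of a maximal parabolic subgroup. For every value of the parameters we decide reducibility and determine the lattice of subrepresentations. The representations are indecomposable and multiplicity-free of length at most seven, and the Jantzen filtration of the Knapp--Stein operator is the radical filtration. For characters of the Heisenberg parabolic subgroup, where the points of reducibility are due to Frahm, van Haastrecht, Weiske and Zhang, we also list all unitarizable composition factors.
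\end{abstract}

\maketitle

\section*{Introduction}

By a \emph{degenerate principal series representation} of a semisimple Lie group we mean a representation induced from a finite-dimensional irreducible representation of a non-minimal parabolic subgroup. If its restriction to a maximal compact subgroup $K$ is multiplicity-free, its subrepresentations can often be read off from the Lie algebra action on the $K$-types, as in \cite{HT93}. For the split real group $G=G_{2(2)}$ the multiplicities are unbounded, even if one induces from a character.

Frahm, van Haastrecht, Weiske and Zhang \cite{FHWZ26}, extending computations of Kable \cite{Kab12}, overcame this difficulty for characters of the Heisenberg parabolic subgroup of $G$. They obtained the points of reducibility and the complementary series. At some points of reducibility they also identified an irreducible subrepresentation in terms of the Knapp--Stein operator. The full composition series is not determined in their work.

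Here we allow both maximal parabolic subgroups and all finite-dimensional irreducible inducing representations, and we settle the following problems for all parameters:
\begin{itemize}
\item Decide whether the induced representation is reducible.
\item Find its composition factors and all of its subrepresentations.
\item Find the order of vanishing of the Knapp--Stein operator on every factor.
\end{itemize}

\subsection*{Statement of the results}

Let $\alpha$ be the short and $\beta$ the long simple root. For $\delta\in\{\alpha,\beta\}$ let $P_\delta$ be the standard parabolic subgroup whose Levi factor, a copy of $\GL(2,\RR)$, has the roots $\pm\delta$. Thus $P_\alpha$ is the Heisenberg parabolic subgroup. With $V_\ell$ the $(\ell+1)$-dimensional representation fixed in Section~\ref{sec:groups}, the representations in question are
$$ I(\ell,\varepsilon,s)=\Ind_{P_\delta}^G\big(V_\ell\otimes\sgn(\det)^\varepsilon\lvert\det\rvert^s\big)\qquad(\ell\in\ZZ_{\geq0},\ \varepsilon\in\ZZ/2\ZZ,\ s\in\CC). $$
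The induction is unnormalized. For $\delta=\alpha$ and $\ell=0$ this is the representation $\pi_{\varepsilon,s}$ of \cite{FHWZ26}, and in that case the first theorem is their reducibility theorem.

\begin{thmalph}[see Corollary~\ref{cor:red}]\label{thmA}
For $P_\alpha$, the representation $I(\ell,\varepsilon,s)$ is reducible if and only if
\begin{itemize}
\item $s\in\ZZ$, or
\item $3s\in\varepsilon+2\ZZ$, $\ 3s>4-2\ell$ and $3s\neq5-\ell$, or
\item $3s\in\varepsilon+1+2\ZZ$, $\ 3s<5-\ell$ and $3s\neq4-2\ell$.
\end{itemize}
For $P_\beta$, it is reducible if and only if $s\in\ZZ$.
\end{thmalph}

The finer structure depends on the values of the infinitesimal character on the five coroots of the nilradical. They are
\begin{equation}\tag{$*$}\label{eq:five}
\begin{array}{llllll}
P_\alpha:&s-2,&3s+\ell-5,&2s+\ell-3,&3s+2\ell-4,&s+\ell-1,\\
P_\beta:&s-4,&s+\ell-3,&2s+3\ell-5,&s+2\ell-2,&s+3\ell-1.
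\end{array}
\end{equation}
The \emph{index} of the parameter $(\ell,\varepsilon,s)$ is the number of positive integers in this list. The parameter is \emph{singular} if the list contains $0$, and \emph{regular} otherwise. It is \emph{even} if $3s\in\varepsilon+2\ZZ$ and \emph{odd} if $3s\in\varepsilon+1+2\ZZ$. Passing to the contragredient exchanges even and odd parameters, preserves the composition factors and reverses the lattice of subrepresentations. So it is enough to describe the even case.

The irreducible representations in the next theorem are defined by their Langlands parameters in Section~\ref{sec:irreps}. Among them, $F$ is finite-dimensional, and $X_0,Y_0$ belong to the discrete series. A bar denotes translation to a wall, and $X_j=Y_j=0$ unless $0\leq j\leq4$.

\begin{thmalph}[see Propositions~\ref{prop:A2}, \ref{prop:walls} and Theorem~\ref{thm:lattice}]\label{thmB}
Suppose that $I=I(\ell,\varepsilon,s)$ is reducible and that the parameter is even of index $i$.
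\begin{enumerate}
\item If $s\notin\ZZ$, then $i\in\{1,2\}$ and there is a non-split exact sequence $0\to Z_{i-1}\to I\to Z_i\to0$.
\item If $s\in\ZZ$ and the parameter is singular, then $I$ has the unique maximal subrepresentation $\bar Y_{3-i}\oplus\bar Y_{5-i}$, with quotient $\bar X_i$.
\item If $s\in\ZZ$ and the parameter is regular, then the radical layers of $I$ are as follows.
$$
\begin{array}{c|c|c|c}
i&I/\rad I&\rad I/\rad^2I&\rad^2I\\ \hline
0&X_0&Y_3&F\\
1&X_1&X_0\oplus Y_2\oplus Y_4&Y_3\\
2&X_2&X_1\oplus Y_1\oplus Y_3&Y_2\oplus Y_4\\
3&X_3&X_2\oplus Y_0\oplus Y_2\oplus F&Y_1\oplus Y_3\\
4&X_4&X_3\oplus Y_1&Y_0\oplus Y_2\\
5&X_4&Y_1&0
\end{array}
$$
Write $S\succ S'$ if $S'$ stands in a column to the right of $S$, except for the pair $(S,S')=(Y_1,Y_4)$ when $i=2$ and the pairs $(Y_0,Y_3)$ and $(F,Y_1)$ when $i=3$. The subrepresentations of $I$ correspond bijectively to the sets of factors that are closed downwards under $\succ$.
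\end{enumerate}
\end{thmalph}

The Knapp--Stein operator maps $I$ to its contragredient. Normalized to be holomorphic and non-zero at the given $s$, it defines the Jantzen filtration $I=I_0\supsetneq I_1\supseteq I_2\supseteq\cdots$ by order of vanishing.

\begin{thmalph}[see Theorem~\ref{thm:Jantzen}]\label{thmC}
For both parabolic subgroups and all $(\ell,\varepsilon,s)$ we have $I_n=\rad^nI$ for every $n$. In particular, the kernel of the normalized Knapp--Stein operator is the radical of $I$, and $I_3=0$.
\end{thmalph}

The descriptions in \cite{FHWZ26} of the ladder and double ladder representations and of a limit of discrete series as kernels, and of quaternionic discrete series as $I_2$, are instances of this rule. For the series $\pi_{\varepsilon,s}$ we arrive at the following picture, in which the duality $s\leftrightarrow3-s$ allows us to assume $s\geq2$.

\begin{thmalph}[see Corollary~\ref{cor:scalar} and Theorem~\ref{thm:unitary}]\label{thmD}
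Every $\pi_{\varepsilon,s}$ has a unique composition series. At the points of reducibility $s\geq2$ its factors, listed from the subrepresentation to the quotient, are as follows.
$$
\begin{array}{l|c|c}
\text{parameter}&\text{factors}&\text{unitarizable factors}\\ \hline
s=2,\ \varepsilon=1&\bar X_0,\ \bar Y_3&\text{both}\\
s=2,\ \varepsilon=0&\bar Y_1,\ \bar X_4&\text{both}\\
s\in\ZZ_{\geq3},\ \varepsilon\equiv s+1&X_0,\ Y_3,\ F&X_0,\text{ and $F$ if }s=3\\
s\in\ZZ_{\geq3},\ \varepsilon\equiv s&Y_1,\ X_4&Y_1\\
s\notin\ZZ,\ 3s\in\varepsilon+2\ZZ&Z_1,\ Z_2&Z_2\text{ if }s=\frac73
\end{array}
$$
Here $X_0$ is a quaternionic discrete series representation and $Y_1$ is a non-tempered derived functor module $A_\fq(\mu)$.
\end{thmalph}

\subsection*{Method of proof}

We do not compute with $K$-types until the last section. Wall-crossing functors link the representations with a common infinitesimal character into chains, and we carry information along each chain, starting from the end that is a quotient of a standard module. The composition factors come from the coherent continuation representation, and the subrepresentations come from the adjointness of the translation functors. For Theorem~\ref{thmC} we cross the walls over $\CC[[t]]$. The Casimir operator then gives a recursion for the orders of vanishing (Proposition~\ref{prop:recursion}), and its initial value is fixed by the fact that a discrete series representation has no self-extensions.

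\subsection*{Other related works}

The closest work is \cite{FHWZ26}; analogous questions for other groups are treated in \cite{Zha22,vH26}. The representation of length three in Theorem~\ref{thmD} is the archimedean component of the Eisenstein series in \cite{GGS02}, its three-step filtration is recorded in \cite{FHWZ26}, and we claim no novelty for this case. Dobrev \cite{Dob22} lists multiplets and invariant differential operators for both maximal parabolic subgroups by means of Verma modules. For an individual parameter, composition factors can be computed with the Kazhdan--Lusztig--Vogan algorithm \cite{Vog83}, and Casian and Collingwood \cite{CC89} developed a method for weight filtrations of induced representations.

The $W$-graph in Proposition~\ref{prop:Wgraph} is known, and we include a proof for convenience. It uses the standard eigenvalue argument for dihedral groups, cf.\ \cite{Ste08}. Crossing walls over a deformation ring is an idea from the theory of Verma modules, due to Jantzen \cite{Jan79} and Gabber and Joseph \cite{GJ81}. The unitary dual of $G$ is due to Vogan \cite{Vog94}.

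\section{Preliminaries}

This section fixes the notation and sorts the induced representations into families.

\subsection{Groups and induced representations}\label{sec:groups}

Let $G$ be the group of real points of the split algebraic group of type $G_2$, and let $K$ be a maximal compact subgroup. A \emph{module} is a $(\fg_\CC,K)$-module of finite length, and $[E]$ is the class of $E$ in the Grothendieck group. For irreducible modules we omit the brackets. Every irreducible module is isomorphic to its contragredient \cite[Theorem 1.8]{Ada14}.

Let $\fh$ be the complexified Lie algebra of a split Cartan subgroup and $W$ the Weyl group. Write $\Lambda$ for the root lattice, which is also the weight lattice, and $r_\eta$ for the reflection in a root $\eta$. Let $\{\delta,\delta'\}=\{\alpha,\beta\}$, with corresponding fundamental weights $\omega,\omega'$. Then $\omega'$ is the positive root orthogonal to $\delta$, and $\delta=2\omega-c\omega'$, where $c=1$ for $\delta=\alpha$ and $c=3$ for $\delta=\beta$.

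Write $P_\delta=MAN$. The weight $\omega'$ extends to the character $\det$ of $MA\simeq\GL(2,\RR)$, and the sum of the roots in $\fn$ is $(2+c)\omega'$. Let $V_\ell$ be the algebraic representation of $MA$ with highest weight $\ell\omega$. The finite-dimensional irreducible representations of $P_\delta$ are the $\pi=V_\ell\otimes\sgn(\det)^\varepsilon\lvert\det\rvert^s$, with $N$ acting trivially. We realize $I(\ell,\varepsilon,s)$ on the $K$-finite functions satisfying $f(gp)=\pi(p)^{-1}f(g)$. Its infinitesimal character is
\begin{equation}\label{eq:lambda}
\lambda=(\ell+1)\omega+(s-1-c)\omega',
\end{equation}
and \eqref{eq:five} lists the numbers $\langle\lambda,\eta^\vee\rangle$ for the roots $\eta$ in $\fn$. Since $V_\ell^*=V_\ell\otimes\det^{-c\ell}$, integration over $K$ gives
\begin{equation}\label{eq:dual}
I(\ell,\varepsilon,s)^*\simeq I(\ell,\varepsilon+\ell,2+c-c\ell-s).
\end{equation}
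This duality exchanges even and odd parameters. It reverses the list \eqref{eq:five} and changes its signs.

\subsection{Families of parameters}\label{sec:families}

A root $\eta$ is \emph{integral} if $\langle\lambda,\eta^\vee\rangle\in\ZZ$. Let $d$ be the number of integral roots in $\fn$. The simple integral roots are $\delta$ and, if $d>0$, one further root $\gamma$. By \eqref{eq:five} there are four cases:
\begin{itemize}
\item $s\in\ZZ$: all roots are integral, $d=5$ and $\gamma=\delta'$ (\emph{type $G_2$});
\item $\delta=\alpha$, $s\in\frac13\ZZ\setminus\ZZ$: the short roots are integral, $d=2$ and $\gamma=\alpha+\beta$ (\emph{type $A_2$});
\item $s\in\frac12+\ZZ$: here $d=1$ and $\gamma=\omega'$;
\item in all other cases $d=0$.
\end{itemize}

A \emph{family} consists of the parameters $(\ell,\varepsilon_0+k,s_0+k)$ with $\ell\geq0$ and $k\in\ZZ$, for fixed $\varepsilon_0,s_0$. The integral roots, and the property of being even or odd, depend only on the family. By \eqref{eq:lambda}, the members of a family correspond to the weights $\lambda\in\Xi=s_0\omega'+\Lambda$ with $\langle\lambda,\delta^\vee\rangle>0$. We write $I(\lambda)$ for the induced module, and we put $I(\lambda)=0$ if $\langle\lambda,\delta^\vee\rangle=0$.

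Call $\nu\in\Xi$ \emph{dominant} if it is non-negative on the positive integral coroots. A dominant weight lies \emph{on the wall} of a simple integral root $\eta$ if $\pm\eta$ are the only roots orthogonal to it. In all four cases each wall contains elements of $\Xi$.

The elements $w$ of the integral Weyl group with $w^{-1}\delta>0$ are $w_0,\dots,w_d$, where
$$ w_d=1,\qquad w_i=w_{i+1}r_{\eta_i},\qquad \eta_i=\begin{cases}\gamma&\text{if $d-i$ is odd,}\\ \delta&\text{if $d-i$ is even.}\end{cases} $$
For $\nu$ dominant and regular, and for $\nu'$ on the wall of $\eta_i$, put
$$ E^i=I(w_i\nu)\quad(0\leq i\leq d),\qquad \bar E^i=I(w_i\nu')=I(w_{i+1}\nu')\quad(0\leq i<d). $$
As $\nu$ and $\nu'$ vary, these are exactly the regular and the singular members of index $i$ in the family.

\subsection{Multiplicity-free modules}\label{sec:mf}

Suppose that the composition factors of a module $E$ are pairwise non-isomorphic. Then a submodule is determined by its set of factors. For each factor $S$ there is a smallest submodule $\langle S\rangle$ in which $S$ occurs, and it is the only submodule whose top (largest semisimple quotient) is $S$. We say that $S$ \emph{lies above} the other factors of $\langle S\rangle$. Submodules correspond to the sets of factors that are closed downwards in this partial order.

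If in addition $E$ has an irreducible top, then $\End(E)=\CC$. Indeed, an endomorphism that vanishes on the top has as its image a quotient of $E$ in which the top does not occur, and so it is zero. By duality the same holds if $E$ has an irreducible socle.

\section{The action of the translation functors}

We recall the translation principle and apply it first to the induced modules and then to the irreducible ones.

\subsection{General properties}

For dominant $\kappa,\kappa'\in\Xi$, the functor $\psi_\kappa^{\kappa'}$ tensors a module of generalized infinitesimal character $\kappa$ with the finite-dimensional representation of extremal weight $\kappa'-\kappa$, and then projects to generalized infinitesimal character $\kappa'$. It is exact, and it is left and right adjoint to $\psi_{\kappa'}^\kappa$. Since $-1\in W$, it commutes with taking contragredients.

Fix a regular dominant $\nu\in\Xi$. For $\nu'$ on the wall of $\eta$ write $\psi_\eta=\psi_\nu^{\nu'}$, $\varphi_\eta=\psi_{\nu'}^\nu$ and $\Theta_\eta=\varphi_\eta\psi_\eta$. For an irreducible module $S$ with infinitesimal character $\nu$, let $\tau(S)$ be the set of simple integral roots $\eta$ with $\psi_\eta S=0$. We use the following results; see \cite[Chapter 7]{Vog81} and \cite[Chapter VII]{KV95}, and also \cite{Vog83} for (T3).
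\begin{itemize}
\item[(T1)] Translation between regular dominant weights is an equivalence of categories. The map $S\mapsto\bar S=\psi_\eta S$ is a bijection from the irreducible modules with $\eta\notin\tau(S)$ onto the irreducible modules with infinitesimal character $\nu'$.
\item[(T2)] The operators $r_\eta=\Theta_\eta-1$ define a representation of the integral Weyl group on the Grothendieck group. If $\eta\notin\tau(S)$, then $\Theta_\eta S$ has top $S$ and socle $S$, the socle lies in the radical, and every factor $S'$ of $U_\eta(S)=\rad\Theta_\eta S/\soc\Theta_\eta S$ has $\eta\in\tau(S')$. Thus
$$ r_\eta S=-S\ \text{ if }\eta\in\tau(S),\qquad r_\eta S=S+[U_\eta(S)]\ \text{ if }\eta\notin\tau(S). $$
\item[(T3)] If $\nu\in\Lambda$, then $U_\eta(S)$ is semisimple, and each $S'$ with $\eta\in\tau(S')$ occurs in it with multiplicity $\dim\Ext^1(S,S')=\dim\Ext^1(S',S)$.
\end{itemize}
Since $\Hom(\varphi_\eta E,S)=\Hom(E,\psi_\eta S)$, it follows from (T1) that
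\begin{equation}\label{eq:top}
\text{if $E$ has the irreducible top $\bar S$, then $\varphi_\eta E$ has the top $S$.}
\end{equation}

\subsection{Action on the induced modules}

\begin{lemma}\label{lem:translate}
For every dominant $\nu'\in\Xi$ we have $\psi_\nu^{\nu'}I(w_i\nu)\simeq I(w_i\nu')$. In particular $\psi_\delta E^d=0$, and $\psi_{\eta_i}E^i\simeq\psi_{\eta_i}E^{i+1}\simeq\bar E^i$ for $0\leq i<d$. Moreover, there is an exact sequence
\begin{equation}\label{eq:ses}
0\to E^{i+1}\xrightarrow{\ u\ }\varphi_{\eta_i}\bar E^i\xrightarrow{\ p\ }E^i\to0,
\end{equation}
so that $r_{\eta_i}$ exchanges $[E^i]$ and $[E^{i+1}]$.
\end{lemma}

\begin{proof}
Let $Q$ be a finite-dimensional representation of $G$ with weight multiplicities $m(\cdot)$. Then $\Ind(\pi)\otimes Q\simeq\Ind(\pi\otimes Q)$. Filter $Q$ by the eigenvalues of $A$ and apply the Clebsch--Gordan formula. This gives a filtration of $I(\lambda)\otimes Q$ in which $I(\lambda')$ occurs $m(\lambda'-\lambda)-m(r_\delta\lambda'-\lambda)$ times. The terms with larger $\langle\lambda'-\lambda,\omega'\rangle$ occur lower in the filtration.

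Now let $Q$ have the extremal weight $\kappa'-\kappa$, with $\kappa,\kappa'$ dominant, and suppose that $w\kappa'-\kappa$ is a weight of $Q$ for some $w\in W$. Then $w\kappa'-\kappa'\in\Lambda$, so $w$ lies in the integral Weyl group, and $\kappa'-w\kappa'$ is a non-negative combination of simple integral roots. Hence
$$ 0\geq|w\kappa'-\kappa|^2-|\kappa'-\kappa|^2=2\langle\kappa,\kappa'-w\kappa'\rangle\geq0. $$
So the weight is extremal and has multiplicity one, and $\kappa'-w\kappa'$ involves only simple integral roots orthogonal to $\kappa$. If $\kappa$ is regular, this means $w\kappa'=\kappa'$. If $\kappa$ is on the wall of $\eta$, it means $w\kappa'\in\{\kappa',r_\eta\kappa'\}$, and both values occur.

Applying $w_i$ to these weights gives the first assertion and the two terms of \eqref{eq:ses}. They appear in the stated order because $w_{i+1}\nu-w_i\nu$ is a positive multiple of the root $w_{i+1}\eta_i$ of $\fn$.
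\end{proof}

By (T1) and this lemma, the structure of $E^i$ does not depend on $\nu$. We may therefore assume that $\operatorname{Re}\nu$ lies in the open positive Weyl chamber. The names given to irreducible modules below are carried to the other regular dominant weights by translation.

\subsection{Action on the irreducible modules}\label{sec:irreps}

We use the Langlands classification in the form (L1)--(L4) stated in Appendix~\ref{app}. It attaches to each irreducible module $S$ an involution $\theta$ of $\fh^*$ and a standard module, whose class we denote by $\St(S)$. In the types $G_2$ and $A_2$, the four modules with $\theta=-1$ are distinguished by $\tau$. The one with $\tau=\emptyset$ will play no role.

In type $G_2$ there are twelve other modules. Seven of them are
$$
\begin{array}{c|ccccccc}
&D&X_0&X_1&X_2&X_3&X_4&F\\ \hline
\theta&1&1&r_\gamma&r_\delta r_\gamma r_\delta&-r_\delta&-1&-1\\
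\tau&\emptyset&\{\delta\}&\{\gamma\}&\{\delta\}&\{\gamma\}&\{\delta\}&\{\delta,\gamma\}\\
\text{length}&0&0&1&2&3&4&4
\end{array}
$$
and $Y_0,\dots,Y_4$ are defined like $X_0,\dots,X_4$ with $\delta$ and $\gamma$ interchanged. The module $F$ is the finite-dimensional one. For $\delta=\alpha$, the module $X_0$ is the quaternionic discrete series representation with infinitesimal character $\nu$. For $S=X_j$ or $Y_j$ there is exactly one $\eta\notin\tau(S)$, and we abbreviate $U(S)=U_\eta(S)$.

In type $A_2$ there are six other modules:
$$
\begin{array}{c|cccccc}
&D&Z_1&Z_1'&Z_0&Z_0'&Z_2\\ \hline
\theta&-r_{\delta+\gamma}&-r_\gamma&-r_\delta&-1&-1&-1\\
\tau&\emptyset&\{\delta\}&\{\gamma\}&\{\gamma\}&\{\delta\}&\{\delta,\gamma\}\\
\text{length}&1/2&3/2&3/2&5/2&5/2&5/2
\end{array}
$$

\begin{proposition}\label{prop:Wgraph}
In type $A_2$ we have
$$ U_\delta(D)=Z_1,\quad U_\gamma(D)=Z_1',\quad [U_\gamma(Z_1)]=Z_0+Z_2,\quad [U_\delta(Z_1')]=Z_0'+Z_2. $$
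In type $G_2$ we have $U_\gamma(D)=X_1$, $U_\delta(D)=Y_1$ and
\begin{align*}
U(X_j)&=X_{j-1}\oplus X_{j+1}\quad(j\neq3),& U(X_3)&=X_2\oplus X_4\oplus F,\\
U(Y_j)&=Y_{j-1}\oplus Y_{j+1}\quad(j\neq3),& U(Y_3)&=Y_2\oplus Y_4\oplus F.
\end{align*}
\end{proposition}

\begin{proof}
For $S=D$, $Z_1$ or $Z_1'$, no module of smaller length has non-empty $\tau$. By (L4) only the successors of $S$ occur, and this gives the stated formulas.

Consider type $G_2$. Since $F$ has maximal length, it occurs only as a successor, that is, once in $U(X_3)$ and once in $U(Y_3)$. It remains to find the symmetric matrix $B$, indexed by the ten modules $X_j,Y_j$, whose entry is $\dim\Ext^1(S,S')$ if $\tau(S)\neq\tau(S')$ and $0$ otherwise. By (L4) and (T3) we have $B\geq B_0$ entrywise, where $B_0$ is the adjacency matrix of the two paths $X_0-\dots-X_4$ and $Y_0-\dots-Y_4$.

The vector $v_0$ with entries $(1,\sqrt3,2,\sqrt3,1)$ on each path satisfies $B_0v_0=\sqrt3v_0$. If $B\neq B_0$, then $v_0^\top Bv_0>\sqrt3\,v_0^\top v_0$, so $B$ has an eigenvector $v$ with eigenvalue $e>\sqrt3$. Split $v=v_\delta+v_\gamma$ according to $\tau$. Then $Bv_\delta=ev_\gamma$ and $Bv_\gamma=ev_\delta$, so modulo $F$
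$$ r_\delta v_\delta=-v_\delta,\quad r_\delta v_\gamma=v_\gamma+ev_\delta,\quad r_\gamma v_\gamma=-v_\gamma,\quad r_\gamma v_\delta=v_\delta+ev_\gamma. $$
On this plane $r_\delta r_\gamma$ is not the identity, and it has determinant $1$ and trace $e^2-2>1$. This contradicts $(r_\delta r_\gamma)^6=1$. Hence $B=B_0$.
\end{proof}

\section{Reducibility and subrepresentations}

In this section we prove Theorems~\ref{thmA} and \ref{thmB}. We start with the module $E^d$ and then treat the integral root systems in increasing order of size.

\subsection{The dominant chamber}

\begin{lemma}\label{lem:dominant}
The module $E^d=I(\ell,\varepsilon,s)$ is a quotient of the standard module of an irreducible module $J$ with $\theta=-1$ and $\delta\in\tau(J)$. In particular its top is $J$. In type $G_2$, $J=X_4$ for even and $J=F$ for odd parameters. In type $A_2$, $J=Z_2$ for even and $J=Z_0'$ for odd parameters. If $C$ is the irreducible module with $\theta=-r_\delta$, then
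\begin{equation}\label{eq:sum}
[I(\ell,0,s)]+[I(\ell,1,s)]=(r_\delta-1)\St(C).
\end{equation}
\end{lemma}

\begin{proof}
The inducing representation is the quotient of a principal series representation of $\GL(2,\RR)$ by a relative discrete series representation, and the latter does not depend on $\varepsilon$. By induction in stages, $E^d$ is the quotient of the principal series representation with parameter $(\xi,\nu)$ by the standard module of $C$. Here $\xi(m_\eta)=(-1)^{\langle\ell\omega+\varepsilon\omega',\eta^\vee\rangle}$. So an integral root $\eta$ satisfies the parity condition if and only if
$$ \langle\omega+(s-1-c-\varepsilon)\omega',\eta^\vee\rangle $$
is odd. This number is $1$ for $\eta=\delta$. For $\eta=\gamma$ it is $s-1-c-\varepsilon$ in type $G_2$ and $3s-5-3\varepsilon$ in type $A_2$. This identifies $J$.

The two values of $\varepsilon$ give the two $\delta$-successors of $C$. By (L3) their standard modules add up to $(r_\delta+1)\St(C)$, and subtracting $2\St(C)$ gives \eqref{eq:sum}.
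\end{proof}

\subsection{Non-integral parameters}

\begin{proposition}\label{prop:small}
If $d\leq1$, then $I(\ell,\varepsilon,s)$ is irreducible.
\end{proposition}

\begin{proof}
Suppose that $S$ is a factor of $\rad E^d$. Then $\delta\in\tau(S)$, because $\psi_\delta E^d=0$. By Lemma~\ref{lem:dominant} and (L4) its involution $\theta$ is not $-1$, and $\theta\neq1$ since $\nu\notin\Lambda$. Hence $\theta=-r_\eta$ with $\eta$ integral, so $\eta\in\{\delta,\omega'\}$.

If $\eta=\delta$, then $\delta$ is noncompact imaginary, which contradicts (L2). If $\eta=\omega'$, then $\theta=r_\delta$ and $\delta$ is real. By (L2), $S$ is then a Cayley transform of a parameter with $\theta=1$, which does not exist. So $E^d$ is irreducible, in every family with $d\leq1$. The claim follows for $E^0$ from \eqref{eq:dual}, and for $\bar E^0$ from (T1).
\end{proof}

\begin{proposition}\label{prop:A2}
In an even family of type $A_2$, the modules $E^0=Z_0$, $\bar E^0=\bar Z_0$ and $\bar E^1=\bar Z_1$ are irreducible. For $i=1,2$ the module $E^i$ has top $Z_i$ and radical $Z_{i-1}$.
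\end{proposition}

\begin{proof}
The module $D$ has minimal length, so $\St(D)=D$ and $\St(Z_1')=r_\gamma D=D+Z_1'$. The right hand side of \eqref{eq:sum} is therefore $Z_1+Z_0'+Z_2$. The even module $E^2$ has top $Z_2$, and the odd one has top $Z_0'$. Since $r_\gamma[E^2]=[E^1]$ has non-negative coefficients while $r_\gamma Z_2=-Z_2$, the factor $Z_1$ belongs to the even module. So the odd module is irreducible. This holds in every odd family of type $A_2$, and by \eqref{eq:dual} the even module $E^0$ is irreducible.

Now $[E^1]=r_\gamma(Z_2+Z_1)=Z_1+Z_0$, and $[E^0]=r_\delta[E^1]$ contains $Z_0$. Hence $E^0=Z_0$. Lemma~\ref{lem:translate} gives $\bar E^0=\psi_\delta E^0=\bar Z_0$ and $\bar E^1=\psi_\gamma E^1=\bar Z_1$. Finally, $E^1$ has top $Z_1$ by \eqref{eq:top} and \eqref{eq:ses}.
\end{proof}

\subsection{Integral parameters}

We now consider the even family of type $G_2$. Here $\eta_0=\eta_2=\eta_4=\gamma$ and $\eta_1=\eta_3=\delta$.

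\begin{lemma}\label{lem:factors}
The factors of $E^i$ are those in row $i$ of the table in Theorem~\ref{thmB}, and $[\bar E^i]=\bar X_i+\bar Y_{3-i}+\bar Y_{5-i}$. The socle of $E^0$ is $F$ and the top of $E^5$ is $X_4$.
\end{lemma}

\begin{proof}
The module $E^0$ is dual to the odd module of index $5$, so the last assertion follows from Lemma~\ref{lem:dominant}. By (L3) and Proposition~\ref{prop:Wgraph},
\begin{align*}
\St(X_1)&=r_\gamma X_0+D=X_0+X_1+D,\\
\St(X_2)&=r_\delta\St(X_1)=X_1+X_2+Y_1+D,\\
\St(X_3)&=r_\gamma\St(X_2)=X_1+X_2+X_3+Y_0+Y_1+Y_2+D.
\end{align*}
Thus \eqref{eq:sum} becomes
$$ [E^0]+[E^5]=(r_\delta-1)\St(X_3)=X_0+X_4+Y_1+Y_3+F. $$
The coefficient of $F$ in $r_\gamma[E^0]=[E^1]$ is non-negative, which forces $Y_3$ to occur in $E^0$. The element $r_\gamma r_\delta r_\gamma r_\delta r_\gamma$ exchanges $[E^0]$ and $[E^5]$. By Proposition~\ref{prop:Wgraph} it exchanges $X_0$ with $X_4$ and $Y_1$ with $Y_3$, modulo $F$. Hence
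$$ [E^0]=X_0+Y_3+F,\qquad [E^5]=X_4+Y_1. $$
Applying $r_\gamma,r_\delta,r_\gamma,r_\delta$ in turn to $[E^0]$ produces the other rows. Applying $\psi_{\eta_i}$ to row $i$ gives $[\bar E^i]$.
\end{proof}

\begin{proposition}\label{prop:walls}
For $0\leq i\leq4$ the module $\bar E^i$ has top $\bar X_i$ and radical $\bar Y_{3-i}\oplus\bar Y_{5-i}$.
\end{proposition}

\begin{proof}
We use descending induction on $i$. The top $X_4$ of $E^5$ does not occur in $\Theta_\gamma Y_1$. So $\Hom(\bar E^4,\bar Y_1)=\Hom(E^5,\Theta_\gamma Y_1)=0$, which settles the case $i=4$.

Assume the claim for some $i\geq1$. Say that a module is \emph{of type $X$} if all its factors are among the $\bar X_j$, and define \emph{type $Y$} likewise. Put $\Phi=\psi_{\eta_{i-1}}\varphi_{\eta_i}$. If $\tau(S)=\{\eta_{i-1}\}$, then $\Phi\bar S=\psi_{\eta_{i-1}}U(S)$. By Proposition~\ref{prop:Wgraph} this module is semisimple and of the same type as $\bar S$. The adjoint functor $\Phi'=\psi_{\eta_i}\varphi_{\eta_{i-1}}$ preserves types for the same reason.

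By \eqref{eq:ses}, the module $\bar E^{i-1}=\psi_{\eta_{i-1}}E^i$ is a quotient of $\Phi\bar E^i$. For a factor $\bar Y_j$ of $\bar E^{i-1}$ we get
$$ \Hom(\bar E^{i-1},\bar Y_j)\subseteq\Hom(\Phi\bar E^i,\bar Y_j)=\Hom(\bar E^i,\Phi'\bar Y_j)=0. $$
So the top of $\bar E^{i-1}$ is $\bar X_{i-1}$. The image of $\Phi(\rad\bar E^i)$ in $\bar E^{i-1}$ is semisimple of type $Y$, and the quotient by it is of type $X$. This image is therefore the radical.
\end{proof}

\begin{theorem}\label{thm:lattice}
A factor $S$ of $E^i$ lies above a factor $S'$ if and only if $S\succ S'$ in the sense of Theorem~\ref{thmB}. Consequently the columns of the table are the layers of both the radical filtration and the socle filtration.
\end{theorem}

\begin{proof}
For $i\leq4$ the top of $\varphi_{\eta_i}\bar E^i$, and hence of $E^i$, is $X_i$ by \eqref{eq:top} and Proposition~\ref{prop:walls}. In particular \eqref{eq:ses} does not split. Together with Lemma~\ref{lem:factors} this settles $i=0$ and $i=5$.

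Let $1\leq i\leq4$ and assume the theorem for $E^{i-1}$. We omit the index $\eta_{i-1}$ from the functors, and regard $E^i$ as the kernel of $p:\Theta E^{i-1}\to E^{i-1}$. Put $\mathcal J=\{4-i,6-i\}\cap\{0,\dots,4\}$, so that the last column of row $i$ consists of the $Y_j$ with $j\in\mathcal J$.

\emph{The factor $X_{i-1}$.} The submodule $\psi\langle X_{i-1}\rangle$ of $\psi E^i=\bar E^{i-1}$ contains the top factor, so it is the whole module. Hence $X_{i-1}$ lies above all $Y_j$ with $j\in\mathcal J$.

To see that it lies above nothing else, consider the adjunction map $\iota:E^{i-1}\to\Theta E^{i-1}$, which is non-zero. We have $p\iota=0$, because $\End(E^{i-1})=\CC$ and $p$ does not split. So the image of $\iota$ is the submodule $\langle X_{i-1}\rangle$ of $E^i$. Apart from $X_{i-1}$ and the $Y_j$ with $j\in\mathcal J$, the only common factor of $E^{i-1}$ and $E^i$ is $Y_{5-i}$, for $i\geq2$. By induction it is a submodule of $E^{i-1}$. It is annihilated by $\psi$, and hence by $\iota$.

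\emph{The remaining factors.} Put $H=\varphi(\rad\bar E^{i-1})=\bigoplus_{j\in\mathcal J}\Theta Y_j$ and $H'=H\cap E^i$. The quotient $\Theta E^{i-1}/H$ is $\Theta X_{i-1}$. Its factors are certain $X_k$, together with $F$ when $i=4$, and $F$ does not occur in $E^4$. So the factors of $H'$ are exactly those of $E^i$ other than $X_i$ and $X_{i-1}$.

Under adjunction, $p$ corresponds to a non-zero endomorphism of $\bar E^{i-1}$, which is an automorphism. Hence $p(\Theta Y_j)\neq0$ for $j\in\mathcal J$. Since $\Theta Y_j$ has top $Y_j$, this means
\begin{equation}\label{eq:image}
p(\Theta Y_j)=\langle Y_j\rangle\subseteq E^{i-1}.
\end{equation}
The factor $Y_j$ occurs twice in $\Theta Y_j$ and once in $E^{i-1}$, so $p$ annihilates the socle of $\Theta Y_j$. Thus $H'$ contains $\soc H=\bigoplus_{j\in\mathcal J}Y_j$, and these factors lie above nothing. They do not occur again in $H'$, so
$$ H'/\soc H\subseteq\rad H/\soc H=\textstyle\bigoplus_{j\in\mathcal J}U(Y_j). $$
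In particular $H'/\soc H$ is semisimple.

Let $S$ be one of its summands. If $S$ has a non-zero projection to $U(Y_j)$, then the projection of $\langle S\rangle$ to $\Theta Y_j$ contains the socle, so $S$ lies above $Y_j$. Otherwise the projection of $\langle S\rangle$ lies in the socle $Y_j$, and it vanishes because $\langle S\rangle$ has top $S$. Then $\langle S\rangle$ is contained in the other summand $\Theta Y_{j'}$ of $H$, in which $Y_j$ does not occur.

This determines the position of every $S$ that occurs in only one $U(Y_j)$, and it accounts for the three exceptions in Theorem~\ref{thmB}. The only other case is $S=Y_{5-i}$ with $i\geq2$. If $\langle S\rangle$ were contained in one summand $\Theta Y_{j'}$, then $p$ would annihilate the only copy of $S$ in $\Theta Y_{j'}$. By \eqref{eq:image}, $Y_{j'}$ would not lie above $Y_{5-i}$ in $E^{i-1}$, contrary to the induction hypothesis. So $Y_{5-i}$ lies above both $Y_{4-i}$ and $Y_{6-i}$.

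The last assertion holds because all maximal chains of the order $\succ$ in a given row have the same length.
\end{proof}

\begin{corollary}\label{cor:red}
Theorem~\ref{thmA} holds. Every $I(\ell,\varepsilon,s)$ is multiplicity-free of length at most seven and has an irreducible top or an irreducible socle. Its radical and socle filtrations coincide.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:small} only the types $G_2$ and $A_2$ need to be considered. In type $G_2$ all even modules are reducible by Lemma~\ref{lem:factors}. In type $A_2$ the integers in \eqref{eq:five} are $3s+\ell-5<3s+2\ell-4$. By Proposition~\ref{prop:A2}, an even module is reducible if and only if the larger one is positive and the smaller one is non-zero. The structural assertions were proved above for even parameters, and the odd case follows from \eqref{eq:dual}.
\end{proof}

\section{Knapp--Stein intertwining operators}

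We now follow the order of vanishing of the intertwining operators along the chain $E^0,\dots,E^d$.

\subsection{The Jantzen filtration}

Let $R=\CC[[t]]$. A \emph{lattice} is a $(\fg_\CC,K)$-module $\cL$ over $R$ such that each $K$-isotypic component is free of finite rank and $\cL/t\cL$ has finite length. By Nakayama's lemma a lattice is finitely generated. We write $\cL^*$ for its $K$-finite $R$-dual. In the compact picture, $I=I(\ell,\varepsilon,s)$ is the reduction modulo $t$ of the lattice $\cI=I(\ell,\varepsilon,s+t)$.

Since $R$ is complete, the decomposition of $\cL/t\cL$ by generalized infinitesimal characters lifts uniquely to $\cL$. So the translation functors extend to lattices and their quotients. They remain exact, adjoint and compatible with duals. Lemma~\ref{lem:translate} holds for the lattices $\cI$, because the filtration in its proof comes from a filtration of $Q$ and does not involve $s$.

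A representative of $-1\in W$ conjugates $P_\delta$ to its opposite and carries the inducing representation of $MA$ to its contragredient. The standard intertwining integral \cite[Chapter 10]{Wal92} therefore gives a non-zero meromorphic family of operators $I(\ell,\varepsilon,z)\to I(\ell,\varepsilon,z)^*$. By Theorem~\ref{thmA} it is bijective for generic $z$. Expanding at $z=s+t$ and multiplying by a power of $t$, we obtain
$$ A:\cI\to\cI^*,\qquad A\not\equiv0\pmod t, $$
and $A$ is bijective after inverting $t$. The level $I_n$ of the \emph{Jantzen filtration} is the image of $A^{-1}(t^n\cI^*)$ in $I$.

For lattices $\cL,\cL'$ and an isomorphism $B:\cL[t^{-1}]\to\cL'[t^{-1}]$, put
$$ j(B)=[\cL'/t^kB\cL]-k[\cL/t\cL]\qquad(k\gg0). $$
This class does not depend on $k$. It is additive under composition and in short exact sequences, and it commutes with the translation functors. Multiplying $B$ by a non-zero element of $\CC((t))$ changes it by a multiple of $[\cL/t\cL]$.

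\begin{lemma}\label{lem:sum}
We have $\End(\cI)=R$, and every intertwining operator $\cI[t^{-1}]\to\cI^*[t^{-1}]$ is a multiple of $A$. Moreover $j(A)=\sum_{n\geq1}[I_n]$, and the class of $j(A)$ modulo $\ZZ[I]$ determines the Jantzen filtration.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:red} and Section~\ref{sec:mf}, an endomorphism of $\cI$ is scalar modulo $t$. Subtracting the scalar, dividing by $t$ and repeating shows that it lies in $R$. Since $\cI$ is finitely generated, the uniqueness of $A$ follows.

Identify $\cI$ with $A\cI\subseteq\cI^*$. The lattices $\cI^*\cap t^{-n}\cI$ increase from $\cI$ to $\cI^*$, and multiplication by $t^n$ identifies the $n$-th quotient with $(t^n\cI^*\cap\cI)/(t^n\cI^*\cap t\cI)=I_n$. This gives the sum formula. As $I$ is multiplicity-free, the coefficient of a factor $S$ in $j(A)$ is the largest $n$ for which $S$ occurs in $I_n$. The smallest of these coefficients is $0$, which implies the last assertion.
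\end{proof}

\subsection{Crossing a wall}

Consider an even family of type $G_2$ or $A_2$, and let $A_i$ be the operator attached to $E^i$.

\begin{proposition}\label{prop:recursion}
For $0\leq i<d$ we have
$$ j(A_{i+1})\equiv r_{\eta_i}\,j(A_i)+[E^i]\pmod{\ZZ[E^{i+1}]}. $$
\end{proposition}

\begin{proof}
Let $\cE,\cE'$ be the lattices of $E^i,E^{i+1}$, and omit the index $\eta_i$ from the functors. The sequence \eqref{eq:ses} and its dual are
$$ 0\to\cE'\xrightarrow{u}\Theta\cE\xrightarrow{p}\cE\to0,\qquad 0\to\cE^*\xrightarrow{p^*}\Theta\cE^*\xrightarrow{u^*}\cE'^*\to0. $$
By Lemma~\ref{lem:sum}, the space $\Hom(\cE,\Theta\cE)=\End(\psi\cE)$ is generated over $R$ by the adjunction map $\iota_\cE$. The same holds for $\cE^*$. Since $p^*$ is non-zero modulo $t$, it equals $\iota_{\cE^*}$ up to a unit.

The Casimir element $\Omega$ acts on $\cE$ and $\cE'$ by scalars $q$ and $q'$, where
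$$ q-q'=|w_i\nu+t\omega'|^2-|w_{i+1}\nu+t\omega'|^2=2t\langle w_i\nu-w_{i+1}\nu,\omega'\rangle. $$
This is a non-zero multiple of $t$, since no root of $\fn$ is orthogonal to $\omega'$. The endomorphism $\Omega-q'$ of $\Theta\cE$ vanishes on $\cE'$. It therefore equals $hp$ for some $h\in R\iota_\cE$, and $ph=q-q'$. So the scalar $p\iota_\cE\in R$ divides $t$. It is not a unit, because $\Theta E^i$ has an irreducible top and is thus indecomposable. Hence $p\iota_\cE$ is $t$ times a unit, and
$$ b=(\iota_\cE,u):\cE\oplus\cE'\to\Theta\cE $$
is injective with cokernel $E^i$.

By naturality, $\Theta(A_i)\iota_\cE=\iota_{\cE^*}A_i$. So $\Theta(A_i)b$ maps the summand $\cE$ into $p^*\cE^*$, and it does so by a unit multiple of $A_i$. On the quotients it induces $A'=u^*\Theta(A_i)u:\cE'\to\cE'^*$, which is a non-zero multiple of $A_{i+1}$. Computing $j(\Theta(A_i)b)$ in two ways gives
$$ \Theta j(A_i)+[E^i]=j(A_i)+j(A'). $$
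As $\Theta=1+r_{\eta_i}$ on the Grothendieck group, the claim follows.
\end{proof}

\begin{lemma}\label{lem:start}
In type $G_2$ we have $j(A_0)=Y_3+2F$.
\end{lemma}

\begin{proof}
The image of $A_0$ modulo $t$ is a quotient of $E^0$ and a submodule of $(E^0)^*$. So its top and its socle are both $X_0$, and it equals $X_0$. Hence $j(A_0)=xY_3+yF$ with $1\leq x\leq y$.

Suppose that $x\geq2$, and let $\cE$ be the lattice of $E^0$. On each $K$-isotypic component, the elementary divisors of $A_0$ are then units or multiples of $t^2$. So $\cE/A_0^{-1}(t^2\cE^*)$ is free over $R/t^2R$, and it is an extension of $X_0$ by itself. The Casimir element acts on it by a constant plus $2t\langle w_0\nu,\omega'\rangle$. This operator is not semisimple, because $\nu$ is regular and $\omega'$ is a root.

However, $X_0$ belongs to the discrete series. The matrix coefficients of a self-extension have the same leading exponents as those of $X_0$, so they are square integrable \cite{CM82}. The extension thus embeds in a finite sum of copies of $L^2(G)$, and it splits. This contradiction shows that $x=1$.

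Finally, the coefficient of $F$ in $r_\gamma j(A_0)+[E^0]$ is $2-y$. It vanishes by Proposition~\ref{prop:recursion}, since $F$ does not occur in $E^1$.
\end{proof}

\begin{theorem}\label{thm:Jantzen}
For all parameters and all $n$ we have $I_n=\rad^nI$.
\end{theorem}

\begin{proof}
We may assume that $I$ is reducible. In an even family of type $A_2$ we have $j(A_0)=0$. Proposition~\ref{prop:recursion} gives $j(A_1)=Z_0$, and then $j(A_2)=r_\gamma Z_0+Z_0+Z_1=Z_1$. In the even family of type $G_2$, we start from Lemma~\ref{lem:start} and use Propositions~\ref{prop:Wgraph} and \ref{prop:recursion} to find
\begin{align*}
j(A_1)&=X_0+Y_2+Y_4+2Y_3,\\
j(A_2)&=X_1+Y_1+Y_3+2(Y_2+Y_4),\\
j(A_3)&=X_2+Y_0+Y_2+F+2(Y_1+Y_3),\\
j(A_4)&=X_3+Y_1+2(Y_0+Y_2),\\
j(A_5)&=(X_4+2Y_1)-[E^5]=Y_1.
\end{align*}
In each case the coefficient of a factor is the number of its radical layer. The operator of $\bar E^i$ is a multiple of $\psi_{\eta_i}(A_i)$, and $\psi_{\eta_i}j(A_i)=\bar Y_{3-i}+\bar Y_{5-i}$ is the class of the radical. This proves the theorem for even parameters.

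For the contragredient of an even module, the operator is a multiple of $A^{-1}$, with $t$ replaced by $-t$. Since $j(A^{-1})=-j(A)$, the Jantzen layers appear in reverse order. By Corollary~\ref{cor:red}, so do the radical layers.
\end{proof}

\section{Characters of the Heisenberg parabolic subgroup}

We specialize to $\delta=\alpha$ and $\pi_{\varepsilon,s}=I(0,\varepsilon,s)$. As in \cite{FHWZ26}, $\sigma(n,m)$ is the $K$-type with highest weight $n$ for the short and $m$ for the long compact $\mathfrak{su}(2)$.

\subsection{Composition series}

\begin{corollary}\label{cor:scalar}
Every $\pi_{\varepsilon,s}$ has a unique composition series, and the factors are those listed in Theorem~\ref{thmD}.
\end{corollary}

\begin{proof}
By Theorem~\ref{thmA}, a point of reducibility satisfies $s\geq2$ or $3-s\geq2$. By \eqref{eq:five}, the parameter is singular of index $4$ for $s=2$, regular of index $5$ for $s\in\ZZ_{\geq3}$, and regular of index $2$ for the non-integral points $s>2$. The odd modules with $s\in\ZZ_{\geq2}$ are dual to $\bar E^0$ and $E^0$, respectively. Now apply Theorem~\ref{thmB}.
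\end{proof}

For $s=\frac73$ and $s=\frac83$, the module $Z_2$ is the socle of $\pi_{1,2/3}$ and of $\pi_{0,1/3}$. It is therefore the minimal representation and the double ladder representation of \cite{Kab12,FHWZ26}, respectively. All the modules $Z_2$ have a short resolution, which yields their $K$-types.

\begin{corollary}
Let $s>2$ be a non-integral point of reducibility of $\pi_{\varepsilon,s}$, with $\varepsilon\in\{0,1\}$, and put $k=3s-5$. There is an exact sequence
$$ 0\to I(k-1,1,5-2s)\to I(k,1,5-2s)\to\pi_{\varepsilon,s}\to Z_2\to0. $$
The multiplicity of $\sigma(n,m)$ in $Z_2$ is $\sum_{j=\varepsilon}^k(-1)^{j+\varepsilon}d_j$, where $d_j$ is the number of weights $(a,b)$ of $\sigma(n,m)$ with $a-3b=2j$.
\end{corollary}

\begin{proof}
We have $w_1\nu=\nu+k\omega-k\omega'$ and $w_0\nu=w_1\nu-\omega$. So the three induced modules are $E^0,E^1,E^2$, and the sequence comes from Proposition~\ref{prop:A2}.

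As a $K$-module, $Z_2$ is thus induced from the virtual representation $\det^\varepsilon+(V_{k-1}-V_k)\otimes\det$ of $M\cap K\simeq\mathrm O(2)$. Since $k\equiv\varepsilon+1\pmod2$, this equals $\sum_{j=\varepsilon}^k(-1)^{j+\varepsilon}\Ind_{\mathrm{SO}(2)}^{\mathrm O(2)}\chi_j$, where $\chi_j$ is the character of weight $j$. The group $\mathrm{SO}(2)$ acts on the weight $(a,b)$ by $\chi_{(a-3b)/2}$, see \cite[Section 1]{FHWZ26}. Frobenius reciprocity gives the formula.
\end{proof}

\subsection{Unitarity}

\begin{theorem}\label{thm:unitary}
The unitarizable factors of $\pi_{\varepsilon,s}$ at the points of reducibility $s\geq2$ are exactly those listed in Theorem~\ref{thmD}. For $s\in\ZZ_{\geq3}$, the module $Y_1$ is a derived functor module with lowest $K$-type $\sigma(3s-2,s-2)$.
\end{theorem}

\begin{proof}
First let $s\geq3$, so that $\nu-\rho=(s-3)\omega'$ is real and dominant. By Salamanca-Riba \cite{SR99}, an irreducible unitary module with such an infinitesimal character is one of the modules $A_\fq(\mu)$ of \cite{VZ84}. Conversely, these are unitarizable \cite{Vog84}. Here $\mu$ is the differential of a character of a Levi subgroup containing a compact Cartan subgroup. Hence $\nu\in\Lambda$, that is, $s\in\ZZ$.

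By \cite[Theorem 6.16]{VZ84}, the Langlands parameter of $A_\fq(\mu)$ is attached to the most split Cartan subgroup of the Levi subgroup. So $A_\fq(\mu)$ is trivial if $\fq=\fg_\CC$, and it belongs to the discrete series if the Levi subgroup is compact. Otherwise it has $\theta=r_\eta$, where $\eta$ is the simple root of the Levi subgroup, and so it is $X_1$ or $Y_1$. This excludes $Y_3$, $X_4$ and the non-trivial $F$.

The roots of the compact Cartan subalgebra are $(\pm2,0)$, $(0,\pm2)$ and the noncompact roots $(\pm1,\pm1)$, $(\pm3,\pm1)$. Take the $\fq$ defined by the long root $(3,1)$, and take $\mu=(s-3)(3,1)$. The Levi root $(1,-1)$ is short and noncompact, so $A_\fq(\mu)=Y_1$. Its lowest $K$-type has highest weight $\mu+(3,1)+(1,1)+(3,-1)=(3s-2,s-2)$.

It remains to treat $s\in\{2,\frac73,\frac83\}$. For real $s$, the form $t^{-n}\langle Af,f'\rangle_{L^2(K)}$ at $t=0$ induces a non-degenerate invariant sesquilinear form on $I_n/I_{n+1}$. By Theorem~\ref{thm:Jantzen} the non-zero layers are irreducible. So such a layer is unitarizable if and only if a multiple of this form is definite. For $s=2$ the forms are limits of multiples of definite forms, since $1<s<2$ is the complementary series \cite{FHWZ26}. Hence all four factors are unitarizable.

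For the other two points, let $A_{n,m}$ be the scalar by which the Knapp--Stein operator acts on a $K$-type $\sigma(n,m)$ of multiplicity one. By \cite[Corollary 3.3]{FHWZ26},
\begin{gather*}
\frac{A_{0,2}}{A_{2,0}}=\frac{(2-s)(7-3s)}{(s-1)(3s-2)},\qquad \frac{A_{6,0}}{A_{2,0}}=\frac{(4-s)(7-3s)}{(s+1)(3s-2)},\\
\frac{A_{4,0}}{A_{0,0}}=\frac{(3-s)(2-s)}{s(s-1)},\quad \frac{A_{2,2}}{A_{0,0}}=\frac{(3-s)(8-3s)}{s(3s-1)},\quad \frac{A_{8,0}}{A_{4,0}}=\frac{(5-s)(8-3s)}{(s+2)(3s-1)}.
\end{gather*}
At $s=\frac73$, the $K$-types $\sigma(0,2)$ and $\sigma(6,0)$ lie in $I_1=Z_1$ and carry opposite signs. The quotient $Z_2$ is the minimal representation, which is unitarizable \cite{Vog94,Kab12}. At $s=\frac83$, the $K$-types $\sigma(0,0)$ and $\sigma(4,0)$ of $Z_2$ carry opposite signs, and so do the $K$-types $\sigma(2,2)$ and $\sigma(8,0)$ of $Z_1$.
\end{proof}

\begin{remark}
We do not tabulate the unitarizable factors for $\ell>0$ or for $P_\beta$. Theorem~\ref{thmB} gives their Langlands parameters, which reduces that question to the classification in \cite{Vog94}.
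\end{remark}

\appendix

\section{Langlands parameters}\label{app}

We state the standard results that were used above, specialized to $G$. References are \cite[Chapters 6 and 8]{Vog81} and \cite{SV80}.

Let $\nu\in\Xi$, with $\operatorname{Re}\nu$ in the open positive chamber. The irreducible modules $S$ with infinitesimal character $\nu$ correspond to conjugacy classes of regular characters of Cartan subgroups, and $S$ is the unique irreducible quotient of its standard module. Identifying the differential of the regular character with $\nu$ turns the Cartan involution into an involution $\theta$ of $\fh^*$. A root $\eta$ is \emph{imaginary} if $\theta\eta=\eta$, \emph{real} if $\theta\eta=-\eta$, and \emph{complex} otherwise. The \emph{length} of the parameter $S$ is
$$ \tfrac12\#\{\eta>0\text{ integral}:\theta\eta<0\}+\tfrac12\dim\ker(\theta+1). $$
The group $G$ has four classes of Cartan subgroups: a compact one, a copy of $\CC^\times$ in each of the two Levi subgroups $\GL(2,\RR)$, and the split one. For a root $\eta$ put $m_\eta=\eta^\vee(-1)$, an element of the split Cartan subgroup.

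\begin{itemize}
\item[(L1)] The parameters are the following.

For $\theta=1$ there are three if $\nu\in\Lambda$, and none otherwise. They give the discrete series, and their sets of compact simple roots are $\{\alpha\}$, $\{\beta\}$ and $\emptyset$.

For each positive integral root $\eta$ there is one parameter with $\theta=-r_\eta$, and $\eta$ is noncompact imaginary for it. Its standard module is induced from a relative discrete series representation of $\GL(2,\RR)$.

For $\theta=-1$ there are four parameters $(\xi,\nu)$, where $\xi$ is a character of $\{1,m_\alpha,m_\beta,m_\alpha m_\beta\}$. Their standard modules are principal series representations. An integral root $\eta$ satisfies the \emph{parity condition} for $(\xi,\nu)$ if $\xi(m_\eta)=-(-1)^{\langle\nu,\eta^\vee\rangle}$.

\item[(L2)] A simple integral root $\eta$ lies in $\tau(S)$ if and only if it is compact imaginary, or complex with $\theta\eta<0$, or real and $S$ is a Cayley transform through $\eta$ of a parameter with involution $r_\eta\theta$. For $\theta=-1$ the last condition is the parity condition.

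\item[(L3)] Let $\eta\notin\tau(S)$ be a simple integral root. The \emph{$\eta$-successors} of $S$ are defined as follows. If $\eta$ is real, there are none. If $\eta$ is complex, there is one, namely the parameter $S'$ with involution $r_\eta\theta r_\eta$, and $\St(S')=r_\eta\St(S)$. If $\eta$ is imaginary, they are the Cayley transforms $S'$ of $S$, and the Hecht--Schmid identity reads
$$ \textstyle\sum_{S'}\St(S')=r_\eta\St(S)+\St(r_\eta\times S). $$
For $\theta=1$ there is one Cayley transform, with involution $r_\eta$, and $r_\eta\times S$ is the other discrete series parameter for which $\eta$ is noncompact. For $\theta=-r_\eta$ the Cayley transforms are the two parameters $(\xi,\nu)$ for which $\eta$ satisfies the parity condition, and $r_\eta\times S=S$.

\item[(L4)] All factors of $\St(S)-S$ have smaller length than $S$. For $\eta\notin\tau(S)$, each $\eta$-successor occurs exactly once in $U_\eta(S)$, and all other factors of $U_\eta(S)$ have smaller length than $S$.
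\end{itemize}

\end{document}
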